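\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm,enumerate}
\usepackage{tikz}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A Short Proof of the Smith--Przytycki Theorem]{A Short Proof of the Smith--Przytycki Theorem on Arcs on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith and Przytycki showed that the largest family of arcs on a punctured sphere pairwise intersecting at most twice has $|\chi|(|\chi|+1)(|\chi|+2)$ members. The core of their work is the bound $|\chi|(|\chi|+1)$ for arcs that join one puncture to the others and pairwise intersect at most once. We give a short proof of this bound, and hence of their theorem, by cutting along one arc and ordering the punctures.
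\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a sphere with finitely many punctures and Euler characteristic $\chi<0$. A \emph{$k$-system} on $S$ is a set of essential simple arcs, no two of which are homotopic or intersect more than $k$ times. We give a short proof of the following theorem of Smith and Przytycki \cite{SP}.

\begin{thm}\label{thm:twice}
The largest $2$-system on $S$ has
$$|\chi|(|\chi|+1)(|\chi|+2)$$
arcs.
\end{thm}

As in \cite{SP}, it is deduced by an area count from a second theorem, where the difficulty lies.

\begin{thm}\label{thm:once}
Fix a puncture $p$ of $S$, and write $Q$ for the set of remaining punctures. The largest $1$-system all of whose arcs join $p$ to $Q$ has
$$|\chi|(|\chi|+1)$$
arcs.
\end{thm}

\medskip\noindent\textbf{Previous Results.}
The analogous problem for closed curves goes back to Juvan, Malni\v{c} and Mohar \cite{JMM}, and the order of growth for $k=1$ was found only recently, by Aougab and Gaster \cite{AG}. For arcs there are exact answers. Przytycki \cite{P} proved that the largest $1$-system on an oriented punctured surface has $2|\chi|(|\chi|+1)$ arcs. On a sphere with both endpoints prescribed, the maximum is $\binom{|\chi|+1}{2}$ for $1$-systems \cite{P}. For $2$-systems it is $\binom{|\chi|+2}{3}$, by Bar-Natan \cite{B} when the endpoints coincide and by Douba \cite{D} when they differ.

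The only earlier proof of Theorems~\ref{thm:twice} and~\ref{thm:once} that we know is the one in \cite{SP}. From it we take the examples, the reduction, the notion of a \emph{fish}, and the plan of counting punctures in tails of fish in two ways. Most of that paper is spent bounding the number of fish with a given puncture $q$ in the tail. This is done by an induction that forgets one puncture at a time and follows the fish as the arcs return to minimal position. The puncture to be forgotten is supplied by a five-step analysis of a polygon inscribed in a cycle of fish.

Two observations remove most of this work. First, cutting along an arc from $q$ orders the ends of the other arcs linearly, and a cycle of fish is then excluded by looking at one extreme arc. Second, the absence of cycles lets us order the punctures, and sending each fish to the first puncture in its head is an injection. This replaces the whole induction, and no arc is homotoped once the count begins. Our Lemma~\ref{lem:w} is a pointwise form of the homological count in \cite[\S6]{SP}. Lemma~\ref{lem:itinerary} and Proposition~\ref{prop:order} have counterparts in \cite[Lem~4.7, 5.1 and 5.2]{SP}, and the polygon, as well as the device of adding an arc from $q$, comes from \cite[\S5.2]{SP}.

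No result of \cite{SP} is assumed. Apart from textbook facts, we quote only Przytycki's earlier lemma on slits (Lemma~\ref{lem:slits}). It enters the reduction exactly as it does in \cite{SP}, and plays no part in Theorem~\ref{thm:once}.

\medskip\noindent\textbf{Organisation.}
Section~\ref{sec:examples} gives the lower bounds, and Section~\ref{sec:reduction} derives Theorem~\ref{thm:twice} from Theorem~\ref{thm:once}. Section~\ref{sec:outline} proves Theorem~\ref{thm:once} assuming one proposition, which is established in Section~\ref{sec:order}.

\section{Examples}\label{sec:examples}

\subsection{Preliminaries}

A \emph{simple arc} is a proper embedding $(0,1)\to S$, and homotopies of arcs are proper. An arc is \emph{essential} if it cannot be homotoped into a puncture. We use the following standard facts (see \cite[\S1.2]{FM}). In a complete hyperbolic metric on $S$ of finite area, necessarily $2\pi|\chi|$, every essential simple arc is homotopic to a unique geodesic, and this geodesic is simple. Geodesic arcs minimise pairwise intersections, and bound no unpunctured bigons or half-bigons. Two disjoint arcs joining the same pair of distinct punctures are homotopic exactly when one of the two regions between them has no puncture.

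For the upper bounds it is therefore enough to consider finite nonempty systems of geodesic arcs.

\subsection{Lower bound in Theorem~\ref{thm:once}}

Put $n=|Q|=|\chi|+1$. View $S$ as the plane minus $n$ points, no three collinear, with $p$ at infinity. The half-lines from $r\in Q$ through the other punctures cut the plane into $n-1$ open sectors. Choose one half-line from $r$ in each sector, and do this for every $r$. Any two of the $n(n-1)$ chosen half-lines meet at most once. Two with the same origin have punctures on both sides, so they are not homotopic.

\subsection{Lower bound in Theorem~\ref{thm:twice}}

Put $m=|\chi|+2$, and realise $S$ as the double of an ideal hyperbolic $m$-gon. Take the $m$ sides and the $m(m-3)$ diagonals of the two faces. In addition, for each side $e$, glue the faces along $e$ alone, and take the $(m-2)^2$ diagonals of the resulting ideal polygon that cross $e$. Such a diagonal, viewed in $S$, determines $e$ and its own ideal vertex in each face. So we have
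$$m+m(m-3)+m(m-2)^2=m(m-1)(m-2)$$
distinct simple geodesics, which are thus essential and pairwise non-homotopic. Each meets each closed face in at most one geodesic piece. The faces are convex, so two of the arcs intersect at most once in each face.

\section{Reduction to Theorem~\ref{thm:once}}\label{sec:reduction}

This section follows \cite{P} and \cite[\S3]{SP}. Let $\A$ be a finite system of geodesic arcs, and lift all of them to $\mathbb{H}^2$.

\begin{defn}[{\cite[Def 2.1 and 2.4]{P}}]
Suppose that $ta$ and $tb$ are consecutive among the lifts ending at an ideal point $t$. The open ideal triangle $atb$, with the vertex $t$ distinguished, is a \emph{nib} with \emph{apex} $t$. Let $N$ be the disjoint union of one nib from each orbit of the deck group, and let $\nu\colon N\to S$ be the projection. The \emph{slit} at $z\in N$ is the restriction of $\nu$ to the geodesic ray from $z$ to the apex of its nib.
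\end{defn}

\begin{lemma}[{\cite[Lem 2.5 and 3.2]{P}}]\label{lem:slits}
Let $\A$ be a $k$-system with $k\geq1$. Every slit is an embedding. If $z\neq z'$ and $\nu(z)=\nu(z')$, then the slits at $z$ and $z'$ have at most $k-1$ common points besides $\nu(z)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:twice}]
Let $\A$ be a $2$-system. Fix $s\in S$ and a lift $\tilde s$. The points of $\nu^{-1}(s)$ correspond to the nibs containing $\tilde s$. These have distinct apexes, because nibs with a common apex are disjoint. Hence the slits at these points are pairwise non-homotopic in $S$ relative to $s$, and so also in $S-\{s\}$. By Lemma~\ref{lem:slits} they form a $1$-system on $S-\{s\}$, joining $s$ to the other punctures. Theorem~\ref{thm:once} gives $|\nu^{-1}(s)|\leq(|\chi|+1)(|\chi|+2)$.

There is one orbit of nibs for each end of an arc, and a nib has area~$\pi$. Since $\nu$ is a local isometry,
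$$2\pi|\A|=\operatorname{area}(N)\leq 2\pi|\chi|\cdot(|\chi|+1)(|\chi|+2).\qedhere$$
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:once}}\label{sec:outline}

Let $\A$ be a finite nonempty geodesic $1$-system of arcs joining $p$ to $Q$, and put $n=|Q|=|\chi|+1\geq2$. Cut off a small cusp at $p$ and treat the punctures in $Q$ as marked points. Then $S$ becomes a closed disc $D$. Each arc becomes a simple path directed from a point of $Q$ to $\partial D$, which we call a \emph{ray}. Rays avoid $Q$ after their start, have distinct endpoints, and pairwise cross at most once, transversally. After a small perturbation, no three pass through the same crossing.

Two rays from the same puncture that do not cross divide $D$ into two regions. If they cross, there are three regions: the bigon $H$ between their initial segments, the region $T$ between their final segments, and the remaining region $O$. Regions are taken to be open in $D$. Of the geodesic position we retain only the following consequence.
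\begin{itemize}
\item[$(*)$] In the first case both regions contain a puncture. In the second case both $H$ and $T$ do.
\end{itemize}

We may assume that every puncture starts a ray. Indeed, if $q$ starts none, travel from $q$ until about to meet a ray for the first time, and then run parallel to that ray as far as $\partial D$. Adding this path to $\A$ preserves all the properties above.

\subsection{Fish}

\begin{defn}
A \emph{tip} at $r\in Q$ is a pair $\tau=(\alpha,\beta)$ of rays from $r$ such that $\beta$ is next after $\alpha$ counterclockwise. We allow $\alpha=\beta$ if $r$ starts only one ray. The \emph{sector} of $\tau$ is the counterclockwise sector at $r$ from $\alpha$ to $\beta$.

The tip is a \emph{fish} with \emph{nose} $r$ if $\alpha$ and $\beta$ cross and the sector lies in~$H$. The regions $H$, $T$, $O$ are then its \emph{head}, \emph{tail} and \emph{outside}. A \emph{$q$-fish} is a fish whose tail contains the puncture $q$.
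\end{defn}

These are the minimal fish of \cite{SP}. The head lies to the left of $\alpha$, and the tail lies to its right; see Figure~\ref{fig:fish}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \s in {0,5.6}{
\begin{scope}[xshift=\s cm]
\draw (0,0) circle (2);
\draw[->] plot[smooth,tension=0.7] coordinates {(0,1.3) (-0.55,0.5) (0,-0.45) (1.2,-1.6)};
\draw[->] plot[smooth,tension=0.7] coordinates {(0,1.3) (0.55,0.5) (0,-0.45) (-1.2,-1.6)};
\node at (1.4,-1.85) {\small $\alpha$};
\node at (-1.4,-1.85) {\small $\beta$};
\draw[fill=white] (0,1.3) circle (0.05) node[above] {\small $r$};
\draw[fill=white] (0,0.75) circle (0.05);
\end{scope}}
\node at (0,0.25) {\small $H$};
\node at (0,-1) {\small $T$};
\node at (-1.3,0.2) {\small $O$};
\draw[fill=white] (0,-1.55) circle (0.05) node[right] {\small $q$};
\begin{scope}[xshift=5.6cm]
\draw[->] (-1.3,0.3) -- (1.98,0.3) node[right] {\small $\gamma$};
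\draw[fill=white] (-1.3,0.3) circle (0.05);
\draw[fill=white] (0,-2) circle (0.05) node[below] {\small $q$};
\end{scope}
\end{tikzpicture}
\caption{On the left, a $q$-fish in $D$. On the right, a $q$-fish in the cut disc $D'$ of Section~\ref{sec:order}, where a ray $\gamma$ passing through the head satisfies $\alpha<\gamma<\beta$.}
\label{fig:fish}
\end{figure}

To each tip $\tau=(\alpha,\beta)$ we attach a function $w_\tau$ on $D-(\alpha\cup\beta)$.
\begin{itemize}
\item If $\alpha=\beta$, then $w_\tau=1$.
\item If $\alpha\neq\beta$ do not cross, then $w_\tau$ is $1$ on the region containing the sector and $0$ on the other.
\item If $\tau$ is a fish, then $w_\tau$ is $1,0,-1$ on $H,O,T$ respectively.
\item If $\alpha,\beta$ cross and the sector lies in $O$, then $w_\tau$ is $0,1,2$ on $H,O,T$ respectively.
\end{itemize}
Thus $w_\tau$ is negative only on the tail of a fish, where it equals $-1$. By $(*)$, it is always positive at some puncture.

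\begin{lemma}\label{lem:w}
For $r\in Q$, the sum of $w_\tau$ over all tips $\tau$ at $r$ equals $1$ away from the rays starting at $r$.
\end{lemma}

\begin{proof}
This is clear if $r$ starts only one ray. Otherwise, crossing $\alpha$ from right to left raises $w_{(\alpha,\beta)}$ by one, and crossing $\beta$ from right to left lowers it by one. Each ray from $r$ comes first in one tip and second in one tip, so the jumps cancel and the sum is constant. Near $r$ it equals $1$.
\end{proof}

\begin{lemma}\label{lem:itinerary}
A ray meeting the head of a fish visits the regions of that fish in one of the orders
$$OHO,\qquad HO,\qquad HOT,$$
and in the last two cases it starts at a puncture in $H$. In particular, rays from $q$ miss the closure of the head of every $q$-fish.
\end{lemma}

\begin{proof}
The ray crosses the fish at most twice, each time passing between $O$ and one of $H,T$. It does not end in $H$. This leaves only the three orders listed. No ray leaves the nose into $H$, since a fish is a tip. Finally, a ray starting in $T$ misses $H$, and hence misses $\overline H$ by general position.
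\end{proof}

\subsection{Proof of Theorem~\ref{thm:once}}

The following is proved in Section~\ref{sec:order}.

\begin{prop}\label{prop:order}
Let $q\in Q$.
\begin{enumerate}[\upshape(i)]
\item If the heads of two distinct $q$-fish intersect, then one of these heads contains the nose of the other fish.
\item There is a linear order on $Q-\{q\}$ in which the nose of every $q$-fish precedes all the punctures in its head.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:once}]
Fix $q\in Q$ and an order as in (ii). Let $k_q$ be the number of rays from $q$, which is also the number of tips at $q$. Let $f_q$ be the number of $q$-fish. Let $t_q$ be the number of pairs consisting of a fish with nose $q$ and a puncture in its tail. Let $U\subset Q-\{q\}$ consist of the punctures that lie in the head of no $q$-fish.

Send each $q$-fish to the first puncture in its head. Suppose that distinct fish $F,F'$ are sent to the same puncture $v$. By (i), the head of one, say $F$, contains the nose of the other. That nose precedes $v$, so $v$ is not first in the head of $F$, a contradiction. Thus the map is injective. Its image avoids $U$ and $q$, so
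\begin{equation}\label{eq:f}
f_q\leq n-1-|U|.
\end{equation}

Next, for a tip $\tau$ at $q$, let $u$ be the first puncture at which $w_\tau$ is positive. Suppose that $u$ lies in the head of a $q$-fish with nose $r$. The closure of this head is connected and misses the rays from $q$, by Lemma~\ref{lem:itinerary}. Hence $w_\tau(r)=w_\tau(u)>0$, although $r$ precedes $u$. This contradiction shows that $u\in U$. So each tip at $q$ is positive somewhere on $U$, while there are at most $t_q$ negative terms in the sum below, each equal to $-1$. By Lemma~\ref{lem:w},
\begin{equation}\label{eq:k}
|U|=\sum_{\tau\text{ at }q}\ \sum_{v\in U}w_\tau(v)\geq k_q-t_q.
\end{equation}

Together, \eqref{eq:f} and \eqref{eq:k} give $k_q\leq n-1+t_q-f_q$. Both $\sum_q t_q$ and $\sum_q f_q$ count all pairs consisting of a fish and a puncture in its tail. Therefore
$$|\A|=\sum_{q\in Q}k_q\leq n(n-1)=|\chi|(|\chi|+1).\qedhere$$
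\end{proof}

\section{Ordering the Punctures}\label{sec:order}

\subsection{Cutting the disc}

Fix $q\in Q$ and a ray $\rho$ from $q$. Cutting $D$ along $\rho$ gives a closed disc $D'$ with $q\in\partial D'$. Discard the rays from $q$, and stop every other ray when it first reaches $\partial D'$. The stopped rays keep their names, and still have distinct endpoints.

By Lemma~\ref{lem:itinerary}, $\rho$ misses the closed head of each $q$-fish $(\alpha,\beta)$. So the stopped rays $\alpha,\beta$ still cross and bound the same head. They divide $D'$ into a head, a tail and an outside, and the three orders in Lemma~\ref{lem:itinerary} remain the only possible ones, for the same reason.

The new tail still contains $q$. This is clear if $\rho$ misses $\alpha\cup\beta$. Otherwise $\rho$ runs inside the old tail until it first hits one of the two rays. A copy of this segment in $\partial D'$ leads from $q$ to the endpoint of that stopped ray, and arrives on the side where the tail lies.

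From now on we work in $D'$. Traverse $\partial D'$ counterclockwise starting from $q$, and write $\gamma<\delta$ if the endpoint of the ray $\gamma$ is met before that of~$\delta$.

\begin{lemma}\label{lem:between}
If a ray $\gamma$ ends in the outside of a $q$-fish $(\alpha,\beta)$, then $\alpha<\gamma<\beta$. This applies whenever $\gamma$ meets the head without starting at a puncture in it.
\end{lemma}

\begin{proof}
The outside lies to the left of the final segment of $\alpha$. So it meets $\partial D'$ in the counterclockwise interval from the end of $\alpha$ to the end of $\beta$. This interval avoids $q$, which is in the tail. The second assertion is the case $OHO$ of Lemma~\ref{lem:itinerary}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:order}(i)}

Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be distinct $q$-fish with heads $H$ and $H'$, labelled so that $\alpha\leq\alpha'$. Suppose that $H\cap H'\neq\emptyset$ and that neither head contains the nose of the other fish. Then Lemma~\ref{lem:between} applies to any ray of one fish that meets the head of the other. In particular, $\alpha$ misses $H'$.

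Points of $H'$ near its nose are not in $H$. This holds even if the noses coincide, because distinct tips at a puncture have disjoint sectors. Being connected, $H'$ therefore meets $\partial H$, necessarily along $\beta$. Hence
$$\alpha\leq\alpha'<\beta<\beta'.$$

By Lemma~\ref{lem:itinerary}, $\beta\cap H'$ is a single segment, one of whose ends is a crossing $y$ of $\beta$ with $\beta'$. This segment meets $\partial H$. It avoids the crossing of $\alpha$ and $\beta$, because $\alpha$ misses $H'$. So it lies in $\partial H$, and thus $y\in\partial H$. The rays $\alpha,\beta,\beta'$ are distinct, so $y\notin\alpha$, and $\beta'$ crosses $\partial H$ at $y$. Hence $\beta'$ meets $H$, and Lemma~\ref{lem:between} gives $\beta'<\beta$, a contradiction.\qed

\subsection{Proof of Proposition~\ref{prop:order}(ii)}

Draw an arrow from the nose of each $q$-fish to each puncture in its head. The required order exists if there is no directed cycle. Suppose that there is one, and take a shortest. It is given by $q$-fish $(\alpha_i,\beta_i)$, for $i\in\Z/m\Z$, with noses $r_i$ and heads $H_i$ such that $r_{i+1}\in H_i$. Here $m\geq2$, since a head does not contain its own nose. By minimality the $r_i$ are distinct, and $H_i$ contains no $r_j$ other than $r_{i+1}$.

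\medskip\noindent\textbf{Step 1.} \emph{We have $m\geq3$.}

\smallskip
Suppose that $m=2$. The ray $\alpha_2$ starts in $H_1$, so it visits the regions of the first fish in the order $HO$ or $HOT$. The head is to the left of $\alpha_1$ and the tail is to its right, so $\alpha_2$ can cross $\alpha_1$ only from left to right. Symmetrically, $\alpha_1$ can cross $\alpha_2$ only from left to right. No crossing has both properties, so $\alpha_1$ and $\alpha_2$ are disjoint. Then both orders are $HO$, and Lemma~\ref{lem:between} gives the contradiction $\alpha_1<\alpha_2<\alpha_1$.

\medskip\noindent\textbf{Step 2.} \emph{There are paths $a_i$ from $r_i$ to $r_{i+1}$, with interiors in $H_i$ and disjoint from $\alpha_{i+1}\cup\beta_{i+1}\cup H_{i+1}$, whose concatenation is a simple closed curve $P$.}

\smallskip
By Lemma~\ref{lem:itinerary}, each of $\alpha_{i+1},\beta_{i+1}$ meets $H_i$ in an initial segment. If these segments crossed, they would contain $\partial H_{i+1}$, and we would have $r_{i+2}\in H_{i+1}\subset H_i$. So they cut $H_i$ into two discs, both adjacent to $r_{i+1}$. One of these is adjacent to $r_i$, and we draw a simple path $a_i$ through it. Since $m\geq3$, the point $r_i$ lies outside $\overline{H_{i+1}}$, so $a_i$ misses $H_{i+1}$.

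Thus consecutive paths have disjoint interiors. Non-consecutive paths do too, because the corresponding heads are disjoint by part (i). Finally, no $r_j$ lies in the interior of $a_i$. Hence $P$ is simple.

\medskip\noindent\textbf{Final contradiction.}
At $r_i$, the path $a_i$ leaves through the sector of $(\alpha_i,\beta_i)$, and $a_{i-1}$ arrives through the complementary sector. So every $\alpha_i$ starts to the right of $P$, and every $\beta_i$ starts to its left.

Suppose that the disc bounded by $P$ is on its right, and choose $i$ with $\alpha_i$ smallest. To reach $\partial D'$, the ray $\alpha_i$ must meet the interior of some $a_j$, and $j\neq i-1,i$ by Step~2. So $\alpha_i$ meets $H_j$, while $r_i\notin H_j$. Lemma~\ref{lem:between} gives $\alpha_j<\alpha_i$, contrary to the choice of $i$. If the disc is on the left of $P$, choose $i$ with $\beta_i$ largest. The same argument gives $\beta_i<\beta_j$ for some $j$, again a contradiction.\qed

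\begin{thebibliography}{JMM}

\bibitem[AG]{AG} T.~Aougab and J.~Gaster, \emph{From arcs to curves: quadratic growth of $1$-systems}, arXiv:2508.05555.

\bibitem[B]{B} A.~Bar-Natan, \emph{Arcs on punctured disks intersecting at most twice with endpoints on the boundary}, Groups Geom. Dyn. \textbf{14} (2020), 1309--1332.

\bibitem[D]{D} S.~Douba, \emph{$2$-systems of arcs on spheres with prescribed endpoints}, Michigan Math. J.; arXiv:1906.06145.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[JMM]{JMM} M.~Juvan, A.~Malni\v{c} and B.~Mohar, \emph{Systems of curves on surfaces}, J. Combin. Theory Ser. B \textbf{68} (1996), 7--22.

\bibitem[P]{P} P.~Przytycki, \emph{Arcs intersecting at most once}, Geom. Funct. Anal. \textbf{25} (2015), 658--670.

\bibitem[SP]{SP} C.~Smith and P.~Przytycki, \emph{Arcs on spheres intersecting at most twice}, Indiana Univ. Math. J. \textbf{68} (2019), 157--178. Numbering follows arXiv:1707.07818.

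\end{thebibliography}

\end{document}
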